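# Exact One-Dimensional Reduction of Multicompartment Fluctuations near Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epidemic, ecological, and social models involve many compartments, while their phase transitions are described by one order parameter. Existing reductions of the stochastic Hamiltonian to that variable keep the fixed points, but in general they capture fluctuations at best to leading order in the distance from the transition. Here we construct a one-dimensional Hamiltonian that is exact, at the level of large deviations, in a whole neighborhood of a critical or tricritical point. The number of compartments is arbitrary, and spontaneous reactions and absorbing states are allowed. We prove that this Hamiltonian gives the stationary rate function of the order parameter and the barriers between states. It also governs the transient generating function, up to an error that decays exponentially in time. Its Taylor coefficients are unique and follow from linear algebra. As an application, we obtain the extinction exponent of the SIRS model through fourth order in $R_0-1$.

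## I. Introduction

Populations whose members switch between a few states are the common ground of epidemic, ecological, and social modeling. When the population size $N$ is large, macroscopic fluctuations have probabilities exponentially small in $N$, and the exponent is the action of a classical Hamiltonian [1,2]. For one compartment, the zero-energy lines in a plane classify the phase transitions [3], and the areas between them give stationary distributions and lifetimes. With several compartments the Hamiltonian system is generally not integrable, and actions are computed numerically [4,5].

Visco *et al.* [6] proposed to recover the planar picture by *freezing*. The momenta of all compartments but one are set to zero, and the densities of those compartments are fixed by stationary mean-field equations. This reproduces the fixed points. They found, however, that it misses the fluctuations when spontaneous reactions are present, that it can yield several inequivalent parametrizations, and that it does not describe transients.

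Other reductions have complementary limits. The closest to ours is the adiabatic elimination of Kamenev and Meerson [4] and of Dykman, Schwartz, and Landsman [7], which gives a one-dimensional Hamiltonian to leading order near threshold (see Ref. [8] for networks). Averaging results concern the limit of infinite timescale separation [9–11]. Stochastic normal forms [12,13] are perturbative and generally acquire memory terms at higher orders. Markovian projection [14,15] and committor-based coarse-graining [16] are exact, but their coefficients depend on a solution of the full problem.

Here we show that the form of the ansatz in Ref. [6] becomes exact if one of its rules is changed. We first constrain the densities to an invariant manifold of the *Hamiltonian* flow, with all momenta present, and only then set the unwanted momenta to zero. The Hamiltonian structure of center manifolds is classical [17], and invariant manifolds of fluctuation Hamiltonians were recently studied in Ref. [18]. To our knowledge, the resulting closure for a physical order parameter and its exactness for the stochastic process are new.

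Table I summarizes the procedure. Section II states the results, Sec. III applies them, and the appendices contain the proofs.

| Step | Operation | Output |
|---|---|---|
| 1 | Locate the critical point and choose an order parameter | $\eta$ |
| 2 | Solve the invariance equation (3) | $Z(\eta,p)$ |
| 3 | Set the remaining momenta to zero | $\mathcal H^\star$, Eq. (4) |
| 4 | Find the zero-energy lines | phase portrait and rate function, Eq. (8) |

*Table I. Steps of the reduction.*

## II. Theoretical background

### A. Stochastic compartmental models

After conserved totals are eliminated, the densities $z$ lie in a compact convex polytope $K\subset\mathbb R^M$ with nonempty interior. The Markov chain $z^N(t)$ stays in $K$ and jumps by $\nu_j/N$ at rate $Nw_j(z)+O(1)$. The vectors $\nu_j$ span $\mathbb R^M$. Each $w_j$ is a polynomial, smooth in the control parameters $\lambda$ and positive inside $K$, that vanishes on any facet through which $\nu_j$ points outward. Closed mass-action networks are the standard example.

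The Hamiltonian and its equations of motion are

$$\mathcal H(z,p)=\sum_j w_j(z)\left(e^{p\cdot\nu_j}-1\right),\qquad \dot z=\partial_p\mathcal H,\quad \dot p=-\partial_z\mathcal H. \tag{1}$$

The Doi-Peliti fields are $x_i=e^{p_i}$ and $q_i=z_ie^{-p_i}$. The mean-field drift is $f(z)=\partial_p\mathcal H(z,0)$, and the action of a path is $\int\sup_p[p\cdot\dot z-\mathcal H]\,dt$.

### B. Critical points

Let $z_c$ be an equilibrium of $f$ at $\lambda=\lambda_c$. We make three assumptions.

**(A1)** The Jacobian $A$ of $f$ at $z_c$ has a simple zero eigenvalue, with right and left eigenvectors $r$ and $\ell$, where $\ell\cdot r=1$. Its other eigenvalues have real parts below $-\gamma<0$. The order parameter is

$$\eta=c\cdot(z-z_c),\qquad c\cdot r=1. \tag{2}$$

Up to normalization, any compartment that takes part in the critical mode can serve.

**(A2)** One of the following holds.

- *Interior case* ($\kappa=0$). The point $z_c$ lies inside $K$.
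- *Absorbing case* ($\kappa=1$). Some compartments, called active, are empty at $z_c$, and near $z_c$ the set $K$ is given by their nonnegativity. Every reaction that changes an active compartment has zero rate when all of them are empty. We require $r_i>0$ for active $i$, that $c\ge0$ be supported on active compartments, and that $D_1=\sum_j(r\cdot\nabla w_j)(\ell\cdot\nu_j)^2>0$ at $z_c$.

**(A3)** At $\lambda_c$, the mean-field drift $v(\eta)$ on the center manifold satisfies $\eta v(\eta)<0$ for small physical $\eta\ne0$.

These assumptions cover continuous absorbing transitions, tricritical points, and stable cusp points. A neighborhood of either of the last two also contains first-order transitions. Below, $\lambda$ ranges over a sufficiently small neighborhood of $\lambda_c$ that does not depend on $N$ or on time.

### C. Dimension reduction

We look for an invariant manifold $z=Z(\eta,p)$ of Eq. (1), with $c\cdot(Z-z_c)=\eta$. Invariance means

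$$\partial_p\mathcal H=(c\cdot\partial_p\mathcal H)\,\partial_\eta Z-(\partial_pZ)\,\partial_z\mathcal H\qquad\text{at } z=Z(\eta,p). \tag{3}$$

We then define

$$\Lambda(\eta,\theta)=\big(Z(\eta,\theta c),\,\theta c\big),\qquad \mathcal H^\star=\mathcal H\circ\Lambda. \tag{4}$$

If $\eta$ refers to the first compartment, $\Lambda$ sets $x_1=e^\theta$ and $x_j=1$ for $j>1$, as in Ref. [6]. Only the rule for the $q_j$ differs.

**Theorem 1.** *Fix $k\ge4$. Near $(z_c,0)$, the center-unstable manifold $W$ of Eq. (1) is the graph of a solution $Z$ of Eq. (3), of class $C^k$ in $(\eta,p,\lambda)$. It has the following properties.*

*(a) There are a map $\Pi:W\to\mathbb R^2$ with $\Pi\circ\Lambda=\mathrm{id}$ and a function $\Phi$ with $\Phi\circ\Lambda=0$ such that, on $W$,*

$$\mathcal H=\mathcal H^\star\circ\Pi,\qquad p\cdot dz=\Pi^*(\theta\,d\eta)+d\Phi. \tag{5}$$

*The map $\Pi$ sends trajectories of $\mathcal H$ to trajectories of $\mathcal H^\star$. Different order parameters give canonically equivalent reduced Hamiltonians.*

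*(b) One has $\mathcal H^\star=\eta^\kappa\theta\,g(\eta,\theta)$ with $\partial_\theta g>0$. The function $v(\eta)=\partial_\theta\mathcal H^\star(\eta,0)$ is the mean-field drift on the center manifold. Its zeros are the equilibria near $z_c$, with the same stability.*

*(c) Given $\partial_\eta Z=r$ at the critical point, Eq. (3) determines the Taylor coefficients of $Z$ uniquely, through one invertible linear system at each order.*

By (b), there is exactly one nontrivial zero-energy line, $\theta=\Theta(\eta)$, and $\Theta$ has the sign opposite to $v$. The planar portraits of Ref. [3] therefore apply for any number of compartments.

We work in a small fixed rectangle $\mathcal R=I\times[-\theta_0,\theta_0]$ that contains this line. The interval $I$ is $[-\eta_1,\eta_1]$ in the interior case and $[0,\eta_1]$ in the absorbing case.

### D. Closed dynamics of the order parameter

Let $\eta^N(t)=c\cdot(z^N(t)-z_c)$. We probe its distribution with weights $e^{N\varphi(\eta^N(t))}$, where $\varphi\in C^1$, and write $\langle\cdot\rangle_\varphi$ for the normalized weighted average.

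Fix a small $\delta>0$, specified in Appendix B. Call $\varphi$ *admissible up to time $T$* if $|\varphi'|\le\delta$ and the following holds. Every reduced trajectory ending on the curve $\theta=\varphi'(\eta)$ keeps $|\theta|\le\delta$ when followed backward for a time $T$, or until it leaves $\mathcal R$. Since $|\dot\theta|\le C|\theta|$, it suffices that $|\varphi'|\le\delta e^{-CT}$. A large class is admissible for all times.

**Lemma 1.** *There is $\delta'>0$ such that every $\varphi$ with $|\varphi'|\le\delta'$ is admissible for all $T$, provided that in the absorbing case $\varphi'\le\max(\Theta,0)$ on $I$.*

**Theorem 2.** *There are a neighborhood $U_0$ of $z_c$ and a constant $C$, both independent of $\lambda$, $\varphi$, and time, with the following property. Let $z^N(0)\to z_0\in U_0\cap\operatorname{int}K$, and let $\varphi$ be admissible up to time $t$. Then $N^{-1}\ln\mathbb E\,e^{N\varphi(\eta^N(t))}$ converges. With weighted probability tending to one,*

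$$\left|z^N(t)-Z\big(\eta^N(t),\varphi'(\eta^N(t))\,c\big)\right|\le Ce^{-\gamma t}. \tag{6}$$

*Moreover, $\Psi(\theta,t)=\lim_N N^{-1}\ln\mathbb E\,e^{N\theta\eta^N(t)}$ satisfies*

$$\left|\partial_t\Psi-\mathcal H^\star(\partial_\theta\Psi,\theta)\right|\le Ce^{-\gamma t} \tag{7}$$

*for almost every $(\theta,t)$ with $t>0$ and $|\theta|\le\delta'$, where $\theta\le0$ in the absorbing case.*

Equation (6) says that $\Lambda$ gives the values the other compartments actually take during a fluctuation of $\eta$. The error decays at the rate of the *fast* modes, and no term proportional to the distance from criticality remains. Equation (7) thus covers the whole slow transient.

### E. Stationary fluctuations and barriers

For an equilibrium $z_*$ with order parameter $\eta_*$, define

$$V(\eta)=\begin{cases}\displaystyle\int_{\eta_*}^{\eta}\max(\Theta,0)\,d\eta', & \eta\ge\eta_*,\\[2mm] \displaystyle\int_{\eta}^{\eta_*}\max(-\Theta,0)\,d\eta', & \eta\le\eta_*.\end{cases} \tag{8}$$

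**Theorem 3.** *There is an interval $I_0\subset I$, independent of $\lambda$ and containing all zeros of $v$ in $I$, with the following property. If $z^N(0)\to z_*\in U_0\cap\operatorname{int}K$, then for $\eta\in I_0$,*

$$\lim_{h\to0}\lim_{t\to\infty}\lim_{N\to\infty}-\frac1N\ln\mathbb P\big(|\eta^N(t)-\eta|<h\big)=V(\eta). \tag{9}$$

*The inner limits may be read as upper or lower limits. Furthermore, $V(\eta)$ is the infimum of the action over all paths in $K$ from $z_*$ to states with order parameter $\eta$. At an absorbing boundary, this last statement is understood as $\eta\downarrow0$.*

The order of limits selects the metastable state around $z_*$. The value of $V$ at a neighboring unstable point is the switching barrier, and in the absorbing case $V(0)$ is the extinction barrier. The birth-death chain with rates $v/(1-e^\Theta)$ and $v/(e^{-\Theta}-1)$ is a one-compartment process with the same drift and the same $V$.

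## III. Results and discussion

### A. Spontaneous reactions: The SIRS model

Consider $S+I\to2I$ at rate $R_0/N$, $I\to R$ at rate $1$, and $R\to S$ at rate $\sigma$. Let $\eta$ and $y$ be the infected and recovered densities, with momenta $\theta$ and $\pi$. Then

$$\mathcal H=R_0\eta(1-\eta-y)(e^\theta-1)+\eta(e^{\pi-\theta}-1)+\sigma y(e^{-\pi}-1). \tag{10}$$

The assumptions hold at $R_0=1$, with both compartments active and $D_1=2$. Write $\varepsilon=R_0-1$, $s=1/\sigma$, and $m=1+s$. Solving Eq. (3) and setting $\pi=0$ gives

$$y=\eta\left[s-s^2(\varepsilon-m\eta)-(s+2s^2)\theta+\cdots\right].$$

Freezing keeps only $y=s\eta$. Carrying the expansion one order further (Appendix D) yields

$$V(0)=\frac{\sigma}{1+\sigma}\left[\frac{\varepsilon^2}{2}-\Big(\frac23+\frac1{6\sigma}\Big)\varepsilon^3+\Big(\frac34+\frac1{4\sigma}+\frac1{12\sigma(1+\sigma)^2}\Big)\varepsilon^4\right]+O(\varepsilon^5). \tag{11}$$

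For this model the mean extinction time is $\exp\{N[\bar V+o(1)]\}$, where $\bar V$ is the least action from the endemic state to $\eta=0$ [19, Theorem 4.2.17]. Removing a last infected density $h$ costs $O(h\ln(1/h))$, so Theorem 3 gives $\bar V=V(0)$.

The first term of Eq. (11) is what adiabatic elimination [4,7] provides. The frozen Hamiltonian of Ref. [6], written for the susceptible compartment, is a constant multiple of the SIS Hamiltonian. Its zero-energy line encloses the area $\ln R_0-1+1/R_0$, which is too large by the factor $1+1/\sigma$ already at leading order. As $\sigma\to\infty$, Eq. (11) correctly becomes the expansion of this SIS value.

### B. Tricritical points and parametrization degeneracy

Add the reaction $S+2I\to3I$ at rate $\alpha/N^2$, as in Ref. [6]. At the tricritical point $R_0=1$, $\alpha=m$, one has $v=-m^2\eta^3+O(\eta^4)$. The theorems therefore hold in a full neighborhood of this point, including the bistable region.

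In that region, let $\eta_-<\eta_+$ be the unstable and endemic states. Since $\partial_\theta g\to D_1/2=1$ at the tricritical point, we have $\Theta=m^2(\eta-\eta_-)(\eta-\eta_+)[1+o(1)]$. The exact barrier $-\int_{\eta_-}^{\eta_+}\Theta\,d\eta$ thus behaves as $m^2(\eta_+-\eta_-)^3/6$.

The predator-prey model of Ref. [6] required different parametrizations on the two sides of the predator threshold. If the predator is taken as the active compartment and as the order parameter, (A1)–(A3) hold at that threshold. A single $\Lambda$ then covers both sides, and the absorbing line is built into $\mathcal H^\star$ by Theorem 1(b).

### C. Competition without spontaneous reactions

Reference [6] argues that freezing captures stationary fluctuations when spontaneous transitions are absent. This is not true in general.

Take two species with $N_i\to2N_i$ at rate $1$, $2N_i\to N_i$ at rate $1/N$, and $N_1+N_2\to N_2$ at rate $a/N$, where $0<a<1$. The densities $(\eta,y)$ have the equilibrium $(1-a,1)$. The Jacobian and noise matrix there are

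$$J=\begin{pmatrix}-(1-a)&-a(1-a)\\0&-1\end{pmatrix},\qquad B=\begin{pmatrix}2(1-a)&0\\0&2\end{pmatrix}.$$

The Gaussian fluctuations [20] have covariance $\Sigma/N$, where $J\Sigma+\Sigma J^{T}+B=0$. This gives

$$\Sigma_{11}=1+\frac{a^2(1-a)}{2-a}. \tag{12}$$

Freezing sets $y=1$ and gives $\Sigma_{11}=1$, because it drops the noise transmitted by the second species.

This network is open, but the construction of $\Lambda$ is local and still applies near $a=1$. Equation (3) gives $y=1-\eta\theta+\cdots$ at $\pi=0$, and the zero-energy line is $e^\Theta=\eta+ay$. Hence $1/\Theta'(\eta_*)=1+(1-a)+O((1-a)^2)$, in agreement with Eq. (12).

## IV. Conclusions

Near a critical point with one soft mode, the large deviations of a compartmental order parameter are those of a one-dimensional Hamiltonian system. The reduction is exact for the stationary rate function and the barriers, and exponentially accurate in time for transients. It applies to any fixed number of compartments, and hence also to metapopulations on a finite network.

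Our results concern the exponential order in $N$, and we have not estimated the size of the parameter neighborhood. Some restriction on the parameters is unavoidable. With $b=\varepsilon/m$, the SIRS endemic state is a focus when $(b-\sigma)^2<4b$. The mean-field density then repeatedly crosses its stationary value, which no autonomous one-dimensional flow can do. Reductions with several retained variables are the natural next step in that regime.

## Appendix A: Construction of the reduced Hamiltonian

### 1. Invariant manifolds

Place $z_c$ at the origin and write $X=(z,p)$. At $\lambda_c$ the quadratic part of $\mathcal H$ is

$$\mathcal H_2=p\cdot Az+\tfrac12\,p\cdot Dp,\qquad D=\sum_jw_j(z_c)\nu_j\nu_j^{T}.$$

Its flow has eigenvalues $0,0,\pm\alpha_i$, where the $\alpha_i$ are the nonzero eigenvalues of $A$. On the center subspace $E^c$, the momentum is parallel to $\ell$. The unstable subspace $E^u$ is a graph over $\{p:r\cdot p=0\}$.

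Let $\chi$ act on each coordinate by $X_i\mapsto\rho\chi_1(X_i/\rho)$, where $\chi_1$ is smooth, is the identity on $[-1,1]$, and is constant for large positive and large negative arguments. Put $\hat{\mathcal H}=\mathcal H_2+(\mathcal H-\mathcal H_2)\circ\chi$. For $|\lambda-\lambda_c|\le\rho^2$, the added term has second derivatives of order $\rho$. Also, $\hat{\mathcal H}=\mathcal H$ near the origin and $\hat{\mathcal H}(z,0)=0$.

Fix $0<\beta<\gamma/2$. For small $\rho$, the standard invariant-manifold and foliation theorems [21,22] give the following facts for the flow of $\hat{\mathcal H}$, with $C^k$ dependence on $\lambda$.

- **(F1)** The points whose backward orbits grow at most like $e^{\beta|t|}$ form an invariant $C^k$ manifold $W$. Those with this bound in both time directions form a manifold $W^c\subset W$. At $\lambda_c$ they are tangent at the origin to $E^c\oplus E^u$ and to $E^c$. Tangent vectors of $W$ grow backward at most like $e^{\beta|t|}$, and orbits in $W^c$ separate at most at this rate.
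- **(F2)** Every orbit $X(t)$ has a shadow orbit $\tilde X(t)$ in $W$ with $|X(t)-\tilde X(t)|\le Ce^{-\gamma t}\operatorname{dist}(X(0),W)$ for $t\ge0$.
- **(F3)** There is a $C^k$ fibration $P:W\to W^c$ that commutes with the flow and is the identity on $W^c$. At the critical point its derivative is the projection along $E^u$. Backward in time, distances within a fiber and vectors tangent to it contract like $e^{-\gamma|t|}$.

### 2. Proof of Theorem 1

A vector of $E^c\oplus E^u$ with $p=0$ is a multiple of $(r,0)$. Since $c\cdot r=1$, the variables $(\eta,p)$ are coordinates on this subspace. Hence $W$ is locally a graph $z=Z(\eta,p)$, and its invariance is Eq. (3).

The slice $p=\theta c$ is transverse to $E^u$, because $r\cdot(\theta c)=\theta$. Therefore $\Gamma=P\circ\Lambda$ is a local diffeomorphism onto $W^c$. Set $\Pi=\Gamma^{-1}\circ P$.

*(a)* Let $\omega=d(p\cdot dz)$. Take a vector $\xi$ tangent to a fiber and a vector $\xi'$ tangent to $W$. The flow preserves $\omega(\xi,\xi')$, while (F1) and (F3) bound it by $Ce^{-(\gamma-\beta)|t|}$ backward in time. Hence $\omega(\xi,\xi')=0$.

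A closed form that annihilates the fiber directions is constant along the fibers, by Cartan's formula. Thus $\omega|_W$ is the pullback under $\Pi$ of a planar form. Pulling back by $\Lambda$ identifies that form as $d\theta\wedge d\eta$, since $\Lambda^*(p\cdot dz)=\theta\,d\eta$.

The Hamiltonian vector field is tangent to $W$, so also $d\mathcal H(\xi)=0$. This gives $\mathcal H=\mathcal H^\star\circ\Pi$. Because $\Pi$ is a submersion that matches both the Hamiltonians and the two-forms, it maps the Hamiltonian vector field of $\mathcal H$ to that of $\mathcal H^\star$.

The form $p\cdot dz-\Pi^*(\theta\,d\eta)$ is closed and vanishes on the slice, so it equals $d\Phi$ with $\Phi\circ\Lambda=0$. Finally, for every order parameter, $\Gamma$ identifies the reduced system canonically with the same flow on $W^c$.

*(b)* Since $\mathcal H(z,0)=0$, we have $\mathcal H^\star(\eta,0)=0$ and $\partial_\theta\mathcal H^\star(\eta,0)=c\cdot f(Z(\eta,0))$. The curve $W\cap\{p=0\}$ is the center manifold of $f$ and lies in $W^c$. In particular, $\Gamma(\eta,0)=\Lambda(\eta,0)$. The claims on equilibria are then the usual reduction principle [21].

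To first order, the momentum of $\Gamma(\eta,\theta)$ is $\theta\ell$. The quadratic part of $\mathcal H^\star=\mathcal H\circ\Gamma$ at $\lambda_c$ is therefore $\frac12\theta^2\,\ell\cdot D\ell$. In the interior case $\ell\cdot D\ell>0$, which proves $\partial_\theta g>0$.

In the absorbing case, let $L$ be the subspace of phase space on which the active densities vanish. On $L$, both $\mathcal H$ and $\hat{\mathcal H}$ are independent of the active momenta, so $L$ is invariant. The matrix $A$ is block triangular, with the zero eigenvalue in the active block. Hence $\ell$ is supported on active compartments, $D\ell=0$, and $E^u\subset L$.

The center-unstable manifold of the flow in $L$ is a graph over $p$. It lies in $W$ by (F1), and it has $\eta=0$. Thus the active components of $Z(0,p)$ vanish, and $\mathcal H^\star(0,\theta)=0$ because $c$ is supported on active compartments.

Moreover, $\Gamma(\eta,\theta)=(\eta r,\theta\ell)$ to first order, and these are critical points of $\mathcal H_2$. The cubic part of $\mathcal H^\star$ is then the cubic part of $\mathcal H(\eta r,\theta\ell)$, which contains $\frac12D_1\eta\theta^2$. So $\partial_\theta g=D_1/2>0$ at the critical point.

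*(c)* Write $Z=r\eta+Y$ with $c\cdot Y=0$, and apply $1-rc^{T}$ to Eq. (3). The homogeneous part $Y_n$ of degree $n$ in $(\eta,p,\lambda-\lambda_c)$ solves

$$(1-rc^{T})AY_n-\mathcal D\,Y_n=\text{known terms}.$$

Here $\mathcal D$ is the derivative along the linearized flow on $W$, whose eigenvalues are $0$ and $-\alpha_i$. (For $n=1$, we use that $Y_1$ is independent of $\eta$.) On $\ker c$, the matrix $(1-rc^T)A$ has eigenvalues $\alpha_i$. The operator on the left therefore has eigenvalues $\alpha_i+\sum_ln_l\alpha_l$, with integers $n_l\ge0$. Their real parts are negative, so it is invertible. ∎

### 3. Proof of Lemma 1

In the absorbing case, the region $\theta\le\max(\Theta,0)$ is invariant, because it is bounded by invariant zero-energy lines.

Suppose the lemma fails along a sequence $\delta'\to0$, $\lambda\to\lambda_c$. Then there are reduced trajectories in $\mathcal R$ that run from $|\theta|=\delta$ to $|\theta|\le\delta'$. Their energies tend to zero. Their durations diverge, since $|\dot\theta|\le C|\theta|$. A limit of their starting points is a zero-energy point at $\lambda_c$, with $|\theta|=\delta$, whose forward orbit stays in $\mathcal R$.

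There are three possibilities for this point, and each is excluded.

- On $\theta=\Theta(\eta)$ with $\eta\ne0$, the velocity $\dot\eta=\eta^\kappa\Theta\,\partial_\theta g$ has the sign of $\eta$ by (A3). The orbit leaves $\mathcal R$.
- At $(0,-\delta)$ in the absorbing case, $\dot\theta=-\theta g(0,\theta)<0$. This orbit also leaves $\mathcal R$.
- The point $(0,\delta)$ lies outside the invariant region, since $\Theta(0)=0$ at $\lambda_c$. ∎

## Appendix B: From trajectories to probabilities

### 1. Shadowing

**Lemma 2.** *Let $X(t)$, $0\le t\le T$, solve Eq. (1) in a sufficiently small neighborhood $\mathcal N$ of the origin, with $z(T)\in K$ and $p(T)=\theta_Tc$. Let $x(t)$ be the reduced trajectory ending at $x_T=(\eta(T),\theta_T)$. Then $x(t)\in\mathcal R$, and*

$$|X(T)-\Lambda(x_T)|\le Ce^{-\gamma T},\qquad |\Pi\tilde X(t)-x(t)|\le Ce^{-(\gamma-\beta)T}, \tag{B1}$$

$$|X(t)-\Gamma(x(t))|\le C\big(e^{-\gamma t}+e^{-\gamma(T-t)}+e^{-(\gamma-\beta)T}\big). \tag{B2}$$

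*Proof.* By (F2), $X(T)$ is within $Ce^{-\gamma T}$ of $\tilde X(T)\in W$. As $W$ is a Lipschitz graph over $(\eta,p)$, the first bound follows. So $\Pi\tilde X(T)$ is within $Ce^{-\gamma T}$ of $x_T$, and (F1) gives the second bound. Adding the estimates (F2) and (F3) gives Eq. (B2).

These constants tend to zero as $\mathcal N$ and $|\lambda-\lambda_c|$ shrink, so all points stay in the domains used. In the absorbing case, $\eta\ge0$ is preserved because the line $\eta=0$ is invariant. ∎

### 2. Choice of neighborhoods

At $\lambda_c$, the point $z_c$ is asymptotically stable relative to $K$. Indeed, a nearby mean-field orbit in $K$ has a shadow on the center manifold. By (A3), the shadow decreases to zero in absolute value if it is physical. Otherwise it is confined to $-C|z(0)|e^{-\gamma t}\le\eta<0$.

Consequently, for each neighborhood $U$ of $z_c$ in $K$ there are a smaller ball $U_1$ in $K$, a time $T_0$, and a tolerance $b_0>0$ with the following property. A path starting in $U_1$ stays in $U$ if, on each interval $[nT_0,(n+1)T_0]$, it violates the integrated equation $\dot z=f(z;\lambda_c)$ by at most $b_0$. To see this, choose $U_1$ so that its orbits stay well inside $U$ and lie in the ball of half the radius at time $T_0$. Then use Gronwall's inequality and induction.

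Take $U$ closed and small, and consider controls $|a_j(t)|\le a_0$ in

$$\dot z=\sum_j\nu_jw_j(z)e^{a_j},\qquad \mathcal S=\int\sum_jw_j(z)\big(a_je^{a_j}-e^{a_j}+1\big)\,dt. \tag{B3}$$

Controlled paths preserve $\operatorname{int}K$. For small $a_0$, those starting in $U_1$ stay in $U$. Choose $p_0$ so that $|p|\le p_0$ implies $|p\cdot\nu_j|<a_0$, and so that $U\times\{|p|\le p_0\}\subset\mathcal N$.

Apply the same property with $U_1$ in place of $U$ to obtain $U_0$. For $|p|\le1$ we have $\mathcal H\le p\cdot f+C|p|^2$. A violation of the tolerance therefore costs an action of at least some $S_0>0$. By the exponential martingale inequality, after decreasing $S_0$ if needed, the chain started in $U_0$ leaves $U_1$ before time $T$ with probability at most $C(1+T)e^{-NS_0}$.

We take $\delta$ so small that admissible functions oscillate by less than $S_0/2$ on $K$, and so that the next lemma holds.

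**Lemma 3.** *Let $\varphi$ be admissible up to time $T$. No solution of Eq. (1) of duration $\tau\le T$, with $z\in U$ and $|p|\le p_0$, starts at $|p|=p_0$ and ends at $p=\varphi'(\eta)c$.*

*Proof.* In $\mathcal N$ we have $\dot p=-(A^T+\Delta(t))p$ with $\Delta$ small. Since $e^{A^Tt}$ is bounded for $t\ge0$, Gronwall's inequality gives $p_0\le Ce^{\beta t}|p(t)|$. In particular, $\tau\to\infty$ as $\delta\to0$.

The momentum of $\Gamma(\eta,\theta)$ is $O(|\theta|)$. Admissibility and Eq. (B2) therefore give

$$p_0\le Ce^{\beta t}\big(\delta+e^{-\gamma t}+e^{-\gamma(\tau-t)}+e^{-(\gamma-\beta)\tau}\big).$$

Fix $t$ with $Ce^{-(\gamma-\beta)t}<p_0/2$. For small $\delta$ the inequality then fails. ∎

### 3. Exponential averages

We use the logarithmic transformation to a control problem [23]. For $G\in C^1(K)$, let

$$u(\tau,z)=\max\big[G(z(\tau))-\mathcal S\big],$$

where the maximum runs over the controlled paths (B3) starting at $z$.

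The dynamics is affine and the cost is convex in the variables $e^{a_j}$. By standard control theory [24], maximizers exist and $u$ is Lipschitz. Each maximizer inside $K$ has a costate $p(t)$ with $p(\tau)=\nabla G$, and $a_j$ equals $p\cdot\nu_j$ truncated to $[-a_0,a_0]$.

Take $G=\varphi(\eta)$, with $\varphi$ admissible up to time $T$. Following the costate backward and using Lemma 3 shows that maximizers from $U_1\cap\operatorname{int}K$ have $|p|<p_0$ throughout. The truncation is thus inactive, and they solve Eq. (1).

The same holds for $G=\varphi+\mu\psi$, with $\psi$ smooth and $\mu$ small. Otherwise the final segments of offending paths would converge, as $\mu\to0$, to a solution excluded by Lemma 3.

**Lemma 4.** *For these $G$, and for $z^N(0)\to z_0\in U_0\cap\operatorname{int}K$, one has $N^{-1}\ln\mathbb E\,e^{NG(z^N(T))}\to u(T,z_0)$.*

*Proof.* For the lower bound, multiply the rates by $e^{a_j(t)}$, using an optimal control. By the law of large numbers [20], the modified chain follows the optimal path, and its log-likelihood ratio divided by $N$ tends to $\mathcal S$. This gives the lower bound. The argument applies to any bounded piecewise continuous control.

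For the upper bound, let $u$ be differentiable at $(\tau,z)$, with $z$ interior to $U_1$. Varying $z$ with the optimal control held fixed shows that $\nabla u=p(0)$, so $|\nabla u|<p_0$. Using the control $a_j=\nabla u\cdot\nu_j$ for a short initial time then gives $\partial_\tau u\ge\mathcal H(z,\nabla u)$.

Define $u_h(\tau,z)$ by averaging $u\big((1-h)(\tau,z)+h(\tau',z')\big)$ over a smooth density of $(\tau',z')$ supported inside $(0,T)\times U_1$. Then $u_h$ is smooth and $u_h=u+O(h)$. Since $\mathcal H$ is convex in $p$ and vanishes at $p=0$, Jensen's inequality gives

$$\partial_\tau u_h\ge\mathcal H(z,\nabla u_h)-Ch\qquad\text{on }[0,T]\times U_1. \tag{B4}$$

Applying the generator shows that, for large $N$,

$$\exp\big\{N\big[u_h(T-t,z^N(t))-2Cht\big]\big\}$$

is a supermartingale until the exit from $U_1$. Paths that do not exit therefore contribute at most $e^{N[u(T,z_0)+O(h)+o(1)]}$. Paths that exit are negligible, because $G$ oscillates by less than $S_0$ and $u\ge\min G$. Let $h\to0$. ∎

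### 4. Proof of Theorem 2

Convergence is Lemma 4. Let $\mathcal O$ be the compact set of endpoints of maximizers for $G=\varphi$ at time $t$. Take a smooth $\psi\ge0$ that vanishes on $\mathcal O$ and equals one outside a given neighborhood of it.

As $\mu\downarrow0$, the endpoints of maximizers for $\varphi+\mu\psi$ accumulate only on $\mathcal O$. The value $u$ therefore changes by $o(\mu)$. Jensen's inequality and Lemma 4 give

$$\limsup_N\langle\psi\rangle_\varphi\le\lim_N\frac1{N\mu}\ln\langle e^{N\mu\psi}\rangle_\varphi=\frac{o(\mu)}{\mu}.$$

So the weighted law concentrates on $\mathcal O$, and Eq. (B1) proves Eq. (6).

The master equation and Eq. (6) now yield

$$\frac{d}{dt}\frac1N\ln\mathbb E\,e^{N\varphi}=\langle\mathcal H(z,\varphi'c)\rangle_\varphi+o(1)=\langle\mathcal H^\star(\eta,\varphi')\rangle_\varphi+O(e^{-\gamma t})+o(1).$$

Take $\varphi=\theta\eta$, which is admissible by Lemma 1. The function $\Psi$ is convex in $\theta$, and $\eta$ concentrates at $\partial_\theta\Psi$ wherever this derivative exists. Integrating in time and using dominated convergence proves Eq. (7) almost everywhere. ∎

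## Appendix C: Proof of Theorem 3

Choose $I_0$ so small that $|\Theta|<\delta'$ and $V<S_0$ on it. The graph $\mathcal G$ of $V'$ consists of arcs of $\theta=0$ and $\theta=\Theta$ joined at fixed points. It is therefore invariant under the reduced flow in $\mathcal R$, and along it $\theta\,d\eta=dV$. On each arc, the motion is directed away from $\eta_*$.

### 1. No fluctuation is cheaper than $V$

Let $\varphi(\eta_*)=0$, and let $\varphi'$ be $V'$ truncated to $[-\delta',\delta']$, extended as a constant outside $I$. This function is admissible for all times by Lemma 1. It equals $V$ on $I_0$. On $I$ it satisfies $\varphi\le V$ and $\mathcal H^\star(\eta,\varphi')\le0$.

We claim that $u(T,z_*)=0$ for $G=\varphi$ and all $T$. Waiting at $z_*$ is free, so $u(T,z_*)$ is nonnegative and nondecreasing in $T$. It suffices to bound it by $o(1)$ as $T\to\infty$.

Consider a maximizer with energy $E$ and endpoint $x_T=(\eta_T,\varphi'(\eta_T))$. Since $f(z_*)=0$ and all rates are positive at $z_*$, strict convexity and Eq. (B1) give

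$$c_1|p(0)|^2\le E=\mathcal H^\star(x_T)+O(e^{-\gamma T}),\qquad c_1>0.$$

As $\mathcal H^\star(x_T)\le0$, both $E$ and $\mathcal H^\star(x_T)$ are $O(e^{-\gamma T})$, and $p(0)=O(e^{-\gamma T/2})$.

Where the truncation is active, $\eta\notin I_0$ and $|\mathcal H^\star(\eta,\varphi')|\ge c_2|V'-\varphi'|$ with $c_2>0$. Elsewhere $\varphi'=V'$. Thus $x_T$ is within $O(e^{-\gamma T})$ of $(\eta_T,V'(\eta_T))$.

Let $\bar x(t)\in\mathcal G$ be the reduced trajectory ending at that point. As in Lemma 2, $|\Pi\tilde X(t)-\bar x(t)|\le Ce^{-(\gamma-\beta)T}$. Since $(z_*,0)\in W$, (F2) also gives $|X(t)-\tilde X(t)|\le Ce^{-\gamma T/2}e^{-\gamma t}$.

It follows that $\bar x(0)\to(\eta_*,0)$. Both ends of $\tilde X$ approach the slice, where $\Phi=0$. By Eq. (5),

$$\mathcal S=\int_Xp\cdot dz-ET=\int_{\tilde X}p\cdot dz+o(1)=\int_{\bar x}\theta\,d\eta+o(1)=V(\eta_T)+o(1).$$

Hence $u(T,z_*)=\varphi(\eta_T)-\mathcal S\le o(1)$, which proves the claim.

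Lemma 4 now gives $\mathbb E\,e^{N\varphi(\eta^N(t))}=e^{o(N)}$ for every $t$. Markov's inequality yields the upper bound on the probability in Eq. (9).

For the statement on actions, consider any path of duration $T$ from $z_*$ to order parameter $\eta\in I_0$. If it leaves $U_1$, it costs at least $S_0>V(\eta)$. If it does not, integrate Eq. (B4) along it and let $h\to0$. Its action is then at least $\varphi(\eta)-u(T,z_*)=V(\eta)$.

### 2. The cost $V$ is attained

It suffices to treat $\eta>0$ in the absorbing case, since $V$ is continuous.

The equilibria between $\eta_*$ and $\eta$ are finite in number. Indeed, Lyapunov-Schmidt reduction makes them the zeros of an analytic function of $\eta$, which is not identically zero by (A3) and continuity in $\lambda$. They lie inside $K$, because in the absorbing case the active components of $Z(\eta,0)$ are $\eta[r_i+o(1)]$.

Lift each arc of $\mathcal G$ between consecutive equilibria by $\Gamma$. For the last arc, use the trajectory in $W$ that ends at $\Lambda(\eta,V'(\eta))$. By (F3), it converges backward to the preceding equilibrium.

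Each of these trajectories emanates from an interior equilibrium and so remains inside $K$. All have zero energy, and $\Phi$ vanishes at their ends. By Eq. (5), their actions add up to $V(\eta)$.

Near an interior equilibrium, the rates are positive and the $\nu_j$ span $\mathbb R^M$. Any two nearby points can therefore be joined with bounded controls, at a cost that vanishes with their distance from the equilibrium. Truncating the trajectories and joining them in this way gives finite-time paths with cost arbitrarily close to $V(\eta)$.

An initial wait at $z_*$ extends these paths to any longer duration. The change of measure in Lemma 4 then gives the lower bound on the probability in Eq. (9). ∎

## Appendix D: Details for the SIRS model

By Appendix A, we may write $y=\eta Q(\eta,\theta,\pi)$ on $W$. Equation (3) becomes

$$e^{\pi-\theta}-\sigma Qe^{-\pi}=(Q+\eta Q_\eta)\big[R_0(1-\eta-\eta Q)e^\theta-e^{\pi-\theta}\big]+Q_\theta\dot\theta+Q_\pi\dot\pi,$$

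where

$$\dot\theta=1-e^{\pi-\theta}-R_0(1-2\eta-\eta Q)(e^\theta-1),\qquad \dot\pi=R_0\eta(e^\theta-1)+\sigma(1-e^{-\pi}).$$

Put $x=m\eta$ and $d=\varepsilon-x$, and expand $Q=s+Q_1+Q_2+\cdots$ by total degree in $(\eta,\theta,\pi,\varepsilon)$. We write $O_n$ for terms of degree at least $n$. The first order gives

$$Q_1=-s^2d-(s+2s^2)\theta+(s-s^3)\pi.$$

The linear parts of $\dot\theta$ and $\dot\pi$ vanish at $\pi=0$. On that slice, the second order is therefore explicit:

$$\sigma Q_2=\tfrac12\theta^2-s(\theta d-\varepsilon x-\eta Q_1)-(Q_1+s^2x)(d+2\theta)-(s+2s^2)\theta(\theta+d-\eta)-(s-s^3)\eta\theta.$$

The nontrivial zero-energy line is $e^{-\Theta}=R_0(1-\eta-\eta Q)$, so

$$\Theta=-d+\tfrac12(\varepsilon^2+x^2)+sxd+O_3.$$

Substitute this into $Q$, and set $\zeta=R_0(1-x)-1$ and $k_s=s^2(1+3s+s^2)/m^2$. Along the line,

$$Q=s+m\zeta\,(s+s^2\zeta-k_sx)+O_3, \tag{D1}$$

$$-\Theta=\ln(1+\zeta)-R_0x\zeta\big[s+(s^2-s)\zeta-k_sx\big]+O_4.$$

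Integrating from $\eta=0$ to $\eta_*=\varepsilon/(mR_0)$ gives

$$V(0)=\frac1m\Big(\ln R_0-\frac{\varepsilon}{R_0}\Big)-\frac1{mR_0}\Big[\frac{s\varepsilon^3}{6}+\frac{(s^2-s-k_s)\varepsilon^4}{12}\Big]+O(\varepsilon^5).$$

Since $s^2-k_s=-s^3/m^2$, this is Eq. (11).

Two checks confirm the coefficients in Eq. (D1). At the extinction point $\eta=0$, $\theta=-\ln R_0$, $\pi=0$, the invariance equation gives exactly $Q=R_0/(\sigma-\varepsilon)$, whose expansion matches. At the endemic state, the Lyapunov equation for the Gaussian fluctuations gives, with $b=\varepsilon/m$,

$$\Sigma_{11}=\frac1{R_0}\Big[1-\frac{1-b-sb^2}{1+\sigma+\varepsilon}\Big]=\frac{1+s\varepsilon-s^3\varepsilon^2/m^2}{mR_0}+O(\varepsilon^3).$$

This agrees with $1/\Theta'(\eta_*)$ computed from Eq. (D1).
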